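\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\cH{\mathcal H}
\let\eps=\varepsilon
\let\phi=\varphi
\newcommand{\alk}{\operatorname{alk}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\MS}{\operatorname{SS}}
\newcommand{\muhom}{\mu hom}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\renewcommand{\thesubsection}{\arabic{subsection}}

\begin{document}

\title[Legendrian links and the images of a star]{Legendrian links of skies determine the number of images of a star}
\author{Claude}
\date{Autonomous unpublished manuscript}

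\begin{abstract}
Chernov and Maguire bounded the number of images of a star in a globally hyperbolic spacetime from below by a jump of the affine linking number of skies. Their bound excludes some Cauchy surfaces, counts images with signs, and was shown to be exact only under a curvature assumption.

We construct a graded vector space which is a Legendrian isotopy invariant of a link of three skies and has this jump as its Euler characteristic, up to sign. If the emission and the observation are not conjugate, its dimension is exactly the number of images, for every Cauchy surface and with no curvature assumption. It also gives bounds at conjugate events, where the affine linking number bound can fail. If the universal cover of the Cauchy surface is noncompact, we show that the link of two skies determines the mod~2 cohomology of the space of causal curves between the two events. Their affine linking number is, up to sign, the Euler characteristic of this space.
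\end{abstract}

\maketitle

Manifolds and maps are of class $C^\infty$. Sheaves and cohomology have coefficients in the field $k=\Z/2$. Orientations are needed, and are assumed, only where affine linking numbers appear.

\subsection{Skies and images: notation and definitions}\label{s:lorentz}
Let $(X,g)$ be a connected globally hyperbolic spacetime of dimension $m+1\ge3$, and let $J^\pm(z)$ be the causal future and past of an event $z$. By Bernal and S\'anchez~\cite{BS} we may write $X=M\times\R$, where the slices $M_\tau=M\times\tau$ are spacelike Cauchy surfaces and the lines $x\times\R$ are future directed and timelike. We denote by $t$ the projection to $\R$ and by $\widetilde M$ the universal cover of $M$.

A {\it ray\/} is an inextendible future directed null geodesic, taken up to affine reparametrization. A ray $\lambda$ crosses $M_\tau$ once, and the covector $-g(\lambda',\cdot)|_{TM_\tau}$ at the crossing gives a point of $ST^*M$. This identifies the space of rays with $ST^*M$. The identifications for different $\tau$ differ by a contact isotopy, see Low~\cite{Low} and Nat\'ario and Tod~\cite{NT}. (The minus sign is convenient for sheaves. Dropping it amounts to applying the antipodal map.) The {\it sky\/} $S_z$ is the Legendrian sphere of rays through $z$. In the slice containing $z$ it is a fibre of $ST^*M$.

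We use two standard facts about Jacobi fields and normal neighbourhoods, see~\cite{BEE,Pe}.
\begin{description}
\item[L1] For distinct events $z,q$ on a ray $\lambda$, the dimension of $T_\lambda S_z\cap T_\lambda S_q$ is the multiplicity of $z$ as a point conjugate to $q$. Conjugate points are isolated on $\lambda$. If $\lambda\cap M_\tau$ is neither $q$ nor conjugate to $q$, then near $\lambda$ the sky $S_q$ is the conormal lift of a smooth cooriented hypersurface in $M_\tau$.
\item[L2] If $\tau-t(z)>0$ is small, then $J^+(z)\cap\{t\le\tau\}$ lies in a convex normal neighbourhood, $B_z=J^+(z)\cap M_\tau$ is a smooth closed ball, and $S_z$ is the inward conormal lift of $\partial B_z$. The required smallness is uniform for $z$ in a compact set.
\end{description}

Fix an event $q$, the observer. A {\it source\/} is a future directed timelike curve $\gamma:[s_1,s_2]\to X\setminus J^+(q)$ whose endpoints $p_1,p_2$ do not lie on rays through $q$. An {\it image\/} of $\gamma$ is a pair $(s,\lambda)$ with $\lambda\in S_{\gamma(s)}\cap S_q$. We write $n(\gamma,q)\le\infty$ for the number of images.

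The {\it index\/} $\ind(s,\lambda)$ is the number of points conjugate to $q$ that lie on $\lambda$ strictly between $\gamma(s)$ and $q$, counted with multiplicity. The {\it nullity\/} is the multiplicity of $\gamma(s)$ itself, and is at most $m-1$. An image of nullity zero is {\it regular}. Regularity means that $\gamma$ is transverse there to the exponential of the past null cone of $q$. So regular images are isolated, and a small perturbation of $\gamma$ away from its endpoints makes all images regular. The set of all images is compact.

\subsection{Affine linking numbers and earlier estimates}\label{s:earlier}
The affine linking number $\alk$ of Chernov and Rudyak~\cite{CR} is an invariant of a link of two skies which vanishes for causally unrelated events. It takes values in $\Z$ unless $M$ is an odd dimensional rational homology sphere with finite fundamental group. In the $\Z$-valued case they proved that
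$$
N(\gamma,q)=\alk(S_{p_1},S_q)-\alk(S_{p_2},S_q)
$$
is the intersection number of $\gamma$ with the light cone of $q$. Along a ray, the Jacobian of the exponential of the null cone vanishes at a conjugate point to an order equal to the multiplicity. So when all images are regular, their formula reads
\begin{equation}\label{eq:CR}
N(\gamma,q)=\pm\sum_{(s,\lambda)}(-1)^{\ind(s,\lambda)},
\end{equation}
where the overall sign depends only on conventions.

Chernov and Maguire~\cite{CM} applied this to short segments of $\gamma$ around an event $p$, for $M$ not an odd dimensional rational homology sphere. They concluded that $q$ sees $p$ in at least $|N|$ directions, and in exactly $|N|$ directions if all timelike sectional curvatures are nonnegative. The later work on links of skies that we know of, such as~\cite{CHK}, is about detecting causality and does not count images.

Here we remove both the topological and the curvature assumption, and obtain the exact number of images from a link invariant (Theorem~\ref{t:three} and Corollary~\ref{c:exact}). Theorem~\ref{t:two} sharpens the estimate while using only the two links that enter $N$. Section~\ref{s:examples} shows that the gain is unbounded. It also shows that the bound $n\ge|N|$ needs the transversality that is implicit in~\cite{CM}.

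Morse relations for light rays are classical, see Uhlenbeck~\cite{Uh}, Giannoni, Masiello and Piccione~\cite{GMP} and the survey~\cite{Pe}. Their coefficients are Betti numbers of path spaces. What is new below is that the coefficients can be read from the Legendrian isotopy class of a link, without knowing the metric. For noncompact $\widetilde M$, Chernov and Nemirovski~\cite{CN1,CN2} proved that the link of two skies detects whether a causal curve between the events exists. Theorem~\ref{t:two} extends this to the cohomology of the space of such curves.

Homological invariants of Legendrian links were built from generating functions by Traynor~\cite{Tr}, and Morse estimates for positive Legendrian isotopies appear in Colin, Ferrand and Pushkar~\cite{CFP}. Closest to our use of them is the work of Nemirovski~\cite{Ne} on links that force d\'ej\`a vu moments, that is, repeated meetings of a world line with one ray. Our main tool is the sheaf quantization of Guillermou, Kashiwara and Schapira~\cite{GKS}. Microlocal sheaves were applied to globally hyperbolic spacetimes by Jubin and Schapira~\cite{JS}, and Arai~\cite{Ar} computed the quantization of the geodesic flow of a round sphere. The idea of dividing by the sheaves with microsupport in one component is modelled on the stops of partially wrapped Floer theory~\cite{GPS,Kuo}. The object $E$ in Section~\ref{s:three} is a form of the doubling construction of~\cite{Gu,KL}.

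\subsection{Link homology: definition and invariance}\label{s:sheaves}
We follow the notation of Kashiwara and Schapira~\cite{KS}. Let $D(M)$ be the category of compactly supported objects of the bounded derived category of sheaves on $M$. Let $\MS^\infty(F)\subset ST^*M$ be the projectivized microsupport of $F$, and let $D_\Lambda(M)$ consist of the objects with $\MS^\infty(F)\subset\Lambda$. The set $\MS^\infty(F)$ is empty exactly when the cohomology sheaves of $F$ are locally constant, and we then call $F$ {\it locally constant}. We need the following facts.
\begin{description}
\item[S1] If $Z=\{h\ge0\}$ with $h(w)=0$ and $dh(w)\ne0$, then near $w$ the set $\MS^\infty(k_Z)$ is the inward conormal lift of $\partial Z$, and $\muhom(k_Z,G)_{dh(w)}\cong\RG_Z(G)_w$ for every $G$~\cite[\S\S4.3, 4.4, 5.3]{KS}.
\item[S2] If near a covector $\xi$ the microsupport of $G$ lies in the conormal bundle of a submanifold $Y$, then $G$ is isomorphic to a constant complex $V_Y$ in the localized category $D^b(M;\xi)$~\cite[Proposition 6.6.1]{KS}. The stalk of $\muhom$ at $\xi$ depends only on the objects of this category. We say that $G$ is {\it simple\/} at $\xi$ if $V\cong k[d]$ for some $d$; see~\cite[\S7.5]{KS} for general Lagrangians.
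\item[S3] If $G\in D(M)$ and $d\rho(w)\notin\MS(G)$ whenever $a\le\rho(w)<a'$, then the restriction $\RG(\{\rho<a'\};G)\to\RG(\{\rho<a\};G)$ is an isomorphism~\cite[Corollary 5.4.19]{KS}.
\end{description}
By~\cite[\S3]{GKS}, a contact isotopy $\phi_u$, $u\in I$, of $ST^*M$ with $\phi_0=\mathrm{id}$ gives equivalences $\Phi_u$ of $D(M)$. The isotopy need not have compact support. The equivalences are convolutions with properly supported kernels, whose microsupports outside the zero section are the twisted graphs of the $\phi_u$. They are compatible with composition of isotopies and have the following properties.
\begin{description}
\item[G1] $\MS^\infty(\Phi_uF)=\phi_u(\MS^\infty F)$. The objects $\Phi_uF$ are the slices of a complex on $M\times I$. It is the unique complex with slice $F$ at $u=0$ whose microsupport outside the zero section lies in the conic trace of $\MS^\infty F$ under the isotopy.
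\item[G2] $\RG(M;\Phi_uF)\cong\RG(M;F)$.
\item[G3] $\Phi_u$ is a quantized contact transformation. So it preserves simple sheaves, and outside the zero section it identifies $\muhom(F,G)$ with $\muhom(\Phi_uF,\Phi_uG)$ along $\phi_u$~\cite[\S\S7.2, 7.5]{KS}.
\end{description}

Write $\Lambda_x$ for the fibre of $ST^*M$ over $x$, and $k_x$ for the skyscraper sheaf at $x$. From now on, all link components are Legendrian isotopic to a fibre. A {\it quantization\/} of such a sphere $\Lambda$ is an object $\Phi_1(k_x)$, where $\phi_u$ is any contact isotopy with $\phi_1(\Lambda_x)=\Lambda$. Quantizations exist by the Legendrian isotopy extension theorem, and they are simple. The next lemma is what lets us treat all Cauchy surfaces.

\begin{lem}\label{l:unique}
Let $F$ and $G$ be quantizations of the same sphere. If $\widetilde M$ is noncompact, then $F\cong G$. In general, for some integer $d$ there is a morphism $F[d]\to G$ or $G\to F[d]$ whose cone is locally constant.
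\end{lem}

\begin{proof}
After applying an equivalence we may assume that $F=k_x$ and $G=\Phi_1(k_{x'})$, where $\phi_1(\Lambda_{x'})=\Lambda_x$. Lift the isotopy to $\widetilde M$. Since fibres are connected, the lift also carries a fibre to a fibre. By the uniqueness in G1, $G$ is the proper direct image of the corresponding quantization on $\widetilde M$. Direct images under finite covers preserve locally constant objects. So it suffices to treat simply connected $M$.

The object $G$ is locally constant on the connected set $U=M\setminus x$, and $\RG(M;G)=k$ by G2. If $G|_U=0$, then $G\cong k_x$. This is the case for noncompact $M$, because $G$ has compact support.

Now let $M$ be closed and $G|_U\neq0$. The set $U$ is simply connected (for $m=2$ it is a disc), so the cohomology sheaves of $G|_U$ are constant. Let $a\le b$ be the lowest and the highest degree in which they are nonzero. Since $G$ is simple, its microlocalization at $x$ is, up to shift, a rank one local system on $T^*_xM\setminus0$. As $k=\Z/2$, it is the constant complex $k[-e]$ for some $e$. Choose a chart centred at $x$, a nonzero linear function $h$ and a point $y\in U$. There are distinguished triangles
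\begin{gather}
k[-e]\cong\RG_{\{h\ge0\}}(G)_x\longrightarrow G_x\longrightarrow G_y\longrightarrow,\label{eq:t1}\\
G_x[-m]\longrightarrow\RG_{\{x\}}(M;G)\longrightarrow\RG(S^{m-1};k)[-e]\longrightarrow,\label{eq:t2}
\end{gather}
of which the second is Sato's triangle~\cite[\S4.3]{KS}.

It is enough to find a morphism between $G$ and $k_x[-e]$, in either direction, that induces an isomorphism of microlocalizations at one nonzero covector. Indeed, by S2 the microlocalization of its cone is locally constant on the connected set $T^*_xM\setminus0$. It then vanishes everywhere on this set, and by S2 again the cone is locally constant.

Suppose the first arrow in~\eqref{eq:t1} is nonzero. It has a left inverse $G_x\to k[-e]$, and the adjoint morphism $G\to k_x[-e]$ is as required.

Suppose it is zero. Then $G_y\cong G_x\oplus k[1-e]$. Hence $G_x$ lies in degrees from $a$ to $b$, and $e\ge a+1$. The group $H^{b+m}_c(U;G)$ is the top compactly supported cohomology of a nonzero constant sheaf, so it is nonzero. It injects into $H^{b+m}(M;G)$, because $H^{b+m-1}(G_x)=0$. Thus $b+m=0$, so $a<0$ and $H^a(M;G)=0$. Therefore the nonzero group $H^a(U;G)$ injects into $H^{a+1}_{\{x\}}(M;G)$. As $H^{a+1-m}(G_x)=0$, triangle~\eqref{eq:t2} shows that the latter group injects into $H^{a+1-e}(S^{m-1};k)$. This forces $e=a+1$. We obtain an element of
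$$
H^e_{\{x\}}(M;G)=\Hom(k_x[-e],G)
$$
whose microlocalization is the nonzero constant section, as required.
\end{proof}

\begin{df}
Let $(\Lambda_1,\Lambda_2,\Lambda_3)$ be an ordered Legendrian link, and let $F_i$ be a quantization of $\Lambda_i$. The {\it link homology\/} is the following group of morphisms in the Verdier quotient:
$$
\cH_j(\Lambda_1,\Lambda_2,\Lambda_3)=\Hom_{D(M)/D_{\Lambda_2}(M)}(F_1,F_3[-j]).
$$
If $\widetilde M$ is noncompact, we also put $\cH_j(\Lambda_1,\Lambda_3)=\Hom_{D(M)}(F_1,F_3[-j])$.
\end{df}

\begin{prop}\label{p:invariant}
These graded vector spaces depend only on the Legendrian isotopy class of the link. If $\widetilde M$ is compact, this holds up to an overall shift of the grading.
\end{prop}

\begin{proof}
Locally constant objects belong to $D_{\Lambda_2}(M)$, so Lemma~\ref{l:unique} gives independence of the quantizations. An isotopy of links extends to a contact isotopy $\phi_u$. The equivalence $\Phi_1$ takes quantizations to quantizations, and takes $D_{\Lambda_2}(M)$ onto $D_{\phi_1(\Lambda_2)}(M)$.
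\end{proof}

A sky has a preferred quantization. For $z=(x,\sigma)$, let $F_z^\tau$ be the image of $k_x$ under the equivalence given by the motion of rays from $M_\sigma$ to $M_\tau$. These equivalences identify the objects $F^\tau_z$ for different $\tau$. So we usually write $F_z$ and work in whichever slice is convenient. For links of skies, we fix the grading by using these quantizations.

\begin{lem}\label{l:ball}
For $\tau\ge t(z)$, the support of $F^\tau_z$ lies in $J^+(z)$. For $\tau$ as in {\rm L2}, we have $F_z^\tau\cong k_{B_z}$.
\end{lem}

\begin{proof}
By G1, the $F^\tau_z$ are slices of a complex on $X$ that is locally constant away from the rays through $z$. Take an event of $M_\tau\setminus J^+(z)$ and follow its $t$-line down to the slice of $z$. This segment avoids $J^+(z)$ and ends at a point where the complex vanishes. This proves the first claim.

In the second case, $F=F_z^\tau$ vanishes outside $B_z$ and is constant on its interior. The outward conormals of $\partial B_z$ are not in $\MS(F)$, so $F$ is the direct image of its restriction to the interior. Hence $F\cong V_{B_z}$, and $V=k$ by G2.
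\end{proof}

\subsection{Three skies and the number of images}\label{s:three}
Consider a short piece of a source $\gamma$, and a slice $M_\tau$ slightly to its future. The balls $B_s=B_{\gamma(s)}$ shrink as $s$ increases. Their boundaries move with nonzero normal speed, because $g(\gamma',\lambda')\ne0$ for every ray $\lambda$ leaving $\gamma$. Thus there is a smooth function $\rho$ on $M_\tau$ such that, for all $s$ in a neighbourhood of the piece, $s$ is a regular value and
\begin{equation}\label{eq:rho}
B_s=\{\rho\ge s\},\qquad F_{\gamma(s)}=k_{B_s},\qquad S_{\gamma(s)}=\{[d\rho(w)]:\rho(w)=s\}.
\end{equation}
The {\it local homology\/} of an image is
$$
L_j(s,\lambda)=H^{-j}\bigl(\muhom(F_{\gamma(s)},F_q)_\lambda\bigr).
$$
By G3 it does not depend on the slice. By S1, in a slice as in~\eqref{eq:rho} it is the cohomology of $\RG_{\{\rho\ge s\}}(F_q)_w$, where $w=\lambda\cap M_\tau$.

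\begin{lem}\label{l:local}
Let $(s,\lambda)$ be an isolated image of nullity $\nu$. Then $L_*(s,\lambda)$ is finite dimensional, and the following hold.
\begin{enumerate}
\item If $\nu=0$, it is one dimensional and lies in degree $\ind(s,\lambda)$.
\item If $\nu=1$, its dimension is at most one.
\item If $\nu\ge2$, it is nonzero in at most $\nu-1$ degrees.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\tau$ so that $w$ is neither $q$ nor conjugate to $q$. Take coordinates $(u,v)\in\R^{m-1}\times\R$ centred at $w$, with $v=\rho-s$. By L1 and S2, we have $F_q\cong k_Z[d]$ in $D^b(M;\lambda)$. Here $Z=\{v\ge c(u)\}$ for a function $c$ with $c(0)=0$ and $dc(0)=0$. By~\eqref{eq:rho}, the critical points of $c$ near $0$ correspond to the images near $(s,\lambda)$. So $0$ is an isolated critical point, and its nullity is $\nu$ by L1.

Projecting along $v$ identifies the germ at $w$ of the cohomology of the pair $(Z,Z\cap\{v<0\})$ with the germ at $0$ of the cohomology of $(\R^{m-1},\{c<0\})$. Therefore
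\begin{equation}\label{eq:crit}
L_j(s,\lambda)\cong\varinjlim_{W\ni0}H^{d-j}(W,W\cap\{c<0\}).
\end{equation}
The right side is the critical group of $c$ at $0$ in degree $d-j$. The critical groups of an isolated critical point are finite dimensional. By the Gromoll--Meyer shifting theorem, they are shifts of the critical groups of a function of $\nu$ variables. The latter have total dimension one at a local extremum, and otherwise vanish outside the degrees $1,\dots,\nu-1$, see~\cite[Chapter 8]{MW}. This proves everything except the value of the degree in (1).

For $z\in\lambda$ before $q$ and not conjugate to $q$, let $i(z)$ be the integer for which $H^{-i(z)}(\muhom(F_z,F_q)_\lambda)\ne0$. Fix any $z_0\in\lambda$ before $q$, and choose $\tau,c,d$ for it as above. For $z\in\lambda$ near $z_0$, the ball $B_z$ is given near $w$ by $v\ge h_z(u)$, where $h_z(0)=0$ and $dh_z(0)=0$. Let $A_z$ be the Hessian of $c-h_z$ at $0$. Formula~\eqref{eq:crit}, applied to $c-h_z$, gives $i(z)=d-\ind A_z$.

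As $z$ moves into the past, $B_z$ grows, so $A_z$ is nondecreasing. By L1 it is degenerate only at the isolated conjugate points, with nullity equal to their multiplicity. At such a point, the index of a continuous nondecreasing family of quadratic forms drops by the nullity. Hence $i(z)$ is constant between conjugate points and increases by the multiplicity at each of them.

Finally, for $z$ close to $q$ we may use a slice slightly to the future of $q$. There $F_q=k_{B_q}$ and $B_q\subset B_z$. So $d=0$, $A_z$ is positive definite, and $i(z)=0$. This proves (1).
\end{proof}

We say that a source is {\it free of d\'ej\`a vu\/} if no ray through $p_2$ passes through another point of $\gamma$. Every sufficiently short source has this property, by L2. The property is preserved by small perturbations away from the endpoints.

\begin{prop}\label{p:morse}
Let $\gamma$ be a source with finitely many images. There is a distinguished triangle $E\to F_{p_1}\to F_{p_2}\to$ such that the numbers $e_j=\dim\Hom(E,F_q[-j])$ satisfy
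\begin{equation}\label{eq:morse}
\sum_{(s,\lambda)}\sum_j\dim L_j(s,\lambda)\,T^j=\sum_je_jT^j+(1+T)Q(T).
\end{equation}
Here $Q$ is a Laurent polynomial with nonnegative integer coefficients, and $Q=0$ if all images have the same $s$. If $\gamma$ is free of d\'ej\`a vu, then
$$
\Hom(E,F_q[-j])\cong\cH_j(S_{p_1},S_{p_2},S_q).
$$
\end{prop}

\begin{proof}
Cut $[s_1,s_2]$ into intervals $[a,a']$ on which~\eqref{eq:rho} holds. Do this so that no image is emitted at a cut, and all images of one interval have the same $s$. For each interval, restriction from $B_a$ to $B_{a'}$ gives a triangle
$$
E_a\longrightarrow F_{\gamma(a)}\longrightarrow F_{\gamma(a')}\longrightarrow,\qquad E_a=k_{\{a\le\rho<a'\}}.
$$
Compose the middle arrows, and complete the composite $F_{p_1}\to F_{p_2}$ to a triangle with third vertex $E$. By the octahedral axiom, $E$ is an iterated extension of the objects $E_a$.

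For any $G\in D(M)$, the complex $\RHom(E_a,G)$ computes the cohomology of $G$ on $\{\rho<a'\}$ relative to $\{\rho<a\}$. So S3 and~\eqref{eq:rho} give
\begin{equation}\label{eq:vanish}
\RHom(E_a,G)=0\quad\text{if } S_{\gamma(s)}\cap\MS^\infty(G)=\varnothing\text{ for all }s\in[a,a').
\end{equation}
Take $G=F_q$. Intervals without images contribute nothing. If the images of $[a,a']$ are emitted at $s$, then S3 lets us shrink the interval to $s$, and we get
$$
\RHom(E_a,F_q)\cong\RG\bigl(\rho^{-1}(s);\RG_{\{\rho\ge s\}}F_q\bigr)\cong\bigoplus_w\RG_{\{\rho\ge s\}}(F_q)_w .
$$
The sum is over the finitely many points $w\in\rho^{-1}(s)$ with $[d\rho(w)]\in S_q$, since the other stalks vanish by the definition of the microsupport. Thus $\Hom(E_a,F_q[-j])=\bigoplus_\lambda L_j(s,\lambda)$. The long exact sequences of the successive extensions now give~\eqref{eq:morse}. If only one interval contributes, nothing cancels and $Q=0$.

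Suppose $\gamma$ is free of d\'ej\`a vu. Then~\eqref{eq:vanish} applies to every interval, including the last one, and to every $G\in D_{S_{p_2}}(M)$. So $\RHom(E,G)=0$ for all such $G$. It follows that morphisms out of $E$ are the same in $D(M)$ and in $D(M)/D_{S_{p_2}}(M)$. In this quotient $F_{p_2}$ is zero, so $E\cong F_{p_1}$. This proves the last claim.
\end{proof}

\begin{thm}\label{t:three}
Let $X$ be a globally hyperbolic spacetime of dimension $m+1\ge3$ with an arbitrary Cauchy surface, and let $\gamma$ be a source free of d\'ej\`a vu. Put $b_j=\dim\cH_j(S_{p_1},S_{p_2},S_q)$ and $b=\sum_j b_j$. Then $b$ is finite, and the following hold.
\begin{enumerate}
\item If $\alk$ is $\Z$-valued, then $\sum_j(-1)^jb_j=\pm N(\gamma,q)$. In particular, $b\ge|N(\gamma,q)|$.
\item If all images are regular, then
$$
\sum_{(s,\lambda)}T^{\ind(s,\lambda)}=\sum_jb_jT^j+(1+T)Q(T),
$$
where $Q$ has nonnegative integer coefficients. If moreover all images are emitted at one event, or no two indices differ by one, then $Q=0$ and $n(\gamma,q)=b$.
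\item If all images have nullity at most one, then $n(\gamma,q)\ge b$. This is always the case for $m=2$.
\item If $m\ge3$, then with no assumption on the images,
$$
n(\gamma,q)\ge\frac{\#\{j:b_j\ne0\}}{m-2}.
$$
\end{enumerate}
\end{thm}

\begin{proof}
Part (2) follows from Proposition~\ref{p:morse} and Lemma~\ref{l:local}(1). For its last case, note that a nonzero $Q$ would produce two consecutive powers of $T$ on the left side.

Any source can be perturbed so that all images are regular, while keeping its endpoints and keeping it free of d\'ej\`a vu. This does not change the link. So (2) shows that $b$ is finite. Setting $T=-1$ and using~\eqref{eq:CR} gives (1).

In (3) and (4) we may assume that there are finitely many images. Then~\eqref{eq:morse} gives $b_j\le\sum_{(s,\lambda)}\dim L_j(s,\lambda)$ for every $j$. By Lemma~\ref{l:local}, an image of nullity at most one contributes at most $1$ in total, which gives (3). For $m\ge3$ every image contributes to at most $m-2$ degrees, which gives (4).
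\end{proof}

In the situation considered by Chernov and Maguire we obtain an exact count.

\begin{cor}\label{c:exact}
Let $X$ be a globally hyperbolic spacetime of dimension at least $3$. Let $p\ne q$ be events with $q\in J^+(p)$ that are not conjugate along any ray. Let $\gamma$ be a future directed timelike curve with $\gamma(0)=p$. Then for all small $\eps>0$, the observer at $q$ sees light from $p$ in exactly
$$
\dim\cH_*(S_{\gamma(-\eps)},S_{\gamma(\eps)},S_q)
$$
directions, and exactly $\dim\cH_j$ of these images have index $j$. In particular, the number of directions is determined by the Legendrian isotopy class of the link of the three skies.
\end{cor}

\begin{proof}
The images emitted at $p$ are regular, hence isolated. By compactness, for small $\eps$ they are the only images of $\gamma|_{[-\eps,\eps]}$. For small $\eps$ this segment also misses $J^+(q)$ and is free of d\'ej\`a vu. Apply Theorem~\ref{t:three}(2) and Proposition~\ref{p:invariant}.
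\end{proof}

\begin{rem}
The curvature assumption of~\cite{CM} excludes conjugate points. All indices are then zero, and Theorem~\ref{t:three} gives $n=b=|N|$. So the exact count of~\cite{CM} is a special case.
\end{rem}

\begin{rem}
Any source can be cut into pieces that are free of d\'ej\`a vu, and the estimates for the pieces add up. If all images are regular and the pieces are short enough, then the sum of the numbers $b$ equals $n(\gamma,q)$.
\end{rem}

\subsection{Two skies and the space of causal curves}\label{s:two}
Let $C(p,q)$ be the space of continuous future directed causal curves from $p$ to $q$, parametrized by $t$, with the compact-open topology. It is compact by global hyperbolicity. Let $\beta_j(p,q)$ be the dimension of its \v Cech cohomology $\check H^j(C(p,q);k)$.

\begin{thm}\label{t:two}
Assume that $\widetilde M$ is noncompact. Let $p\notin J^+(q)$ be an event that does not lie on a ray through $q$.
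\begin{enumerate}
\item The space $\cH_*(S_p,S_q)$ is finite dimensional, and $\cH_j(S_p,S_q)$ is dual to $\check H^j(C(p,q);k)$. Hence all the numbers $\beta_j(p,q)$ are determined by the Legendrian isotopy class of the link $(S_p,S_q)$.
\item $\alk(S_p,S_q)=\pm\sum_j(-1)^j\beta_j(p,q)$, where the sign depends only on conventions.
\item For every source $\gamma$ whose images have nullity at most one, free of d\'ej\`a vu or not,
$$
n(\gamma,q)\ \ge\ \sum_j\bigl|\dim\cH_j(S_{p_1},S_q)-\dim\cH_j(S_{p_2},S_q)\bigr|\ \ge\ |N(\gamma,q)|.
$$
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $t(p)\ge t(q)$. Then $C(p,q)$ is empty and $\alk(S_p,S_q)=0$. In the slice of $p$, the supports of $F_p$ and $F_q$ are disjoint by Lemma~\ref{l:ball}, so $\cH_*(S_p,S_q)=0$. Thus (1) and (2) hold in this case.

Now let $t(p)<t(q)$, and work in the slice of $q$. There $F_q$ is a skyscraper sheaf, so $\cH_j(S_p,S_q)$ is dual to $H^j$ of the stalk of $F_p$ at $q$. To compute this stalk, choose $t(p)=\tau_0<\dots<\tau_l=t(q)$ with steps so small that L2 applies on a neighbourhood of the compact set $J^+(p)\cap\{t\le t(q)\}$.

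Let $K$ be the kernel of one step, from $M_{\tau_i}$ to $M_{\tau_{i+1}}$, restricted over a small neighbourhood $W$ of $J^+(p)\cap M_{\tau_i}$. By Lemma~\ref{l:ball}, its restriction to $z\times M_{\tau_{i+1}}$ is $k_{B_z}$. So $K$ is a sheaf in degree zero, with stalk $k$ on the closed set $Z=\{(z,z'):z'\in J^+(z)\}$ and stalk $0$ elsewhere. The microsupport of $K$ contains no nonzero covector that vanishes on the second factor. Hence the direct image of $K$ on $W$ is locally constant. It has rank one, so it is constant. Its nowhere zero section generates $K$ at every point of $Z$. Therefore $K\cong k_Z$.

By composition of kernels and proper base change, the stalk of $F_p$ at $q$ is $\RG(C_l;k)$. Here $C_l$ is the compact space of chains
$$
p=z_0,\ z_1,\ \dots,\ z_l=q,\qquad z_i\in M_{\tau_i},\quad z_{i+1}\in J^+(z_i).
$$
Evaluation at the times $\tau_i$ is a continuous surjection $C(p,q)\to C_l$ with fibres $\prod_iC(z_i,z_{i+1})$. The curves in each factor lie in a convex normal neighbourhood. Replacing longer and longer initial arcs by geodesics contracts the factor to a point. By the Vietoris--Begle theorem, $C(p,q)$ and $C_l$ have the same \v Cech cohomology. This proves the duality in (1).

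For a source with finitely many images, the triangle of Proposition~\ref{p:morse} gives an exact sequence
\begin{multline}\label{eq:les}
\dots\to\cH_j(S_{p_2},S_q)\to\cH_j(S_{p_1},S_q)\\
\to\Hom(E,F_q[-j])\to\cH_{j-1}(S_{p_2},S_q)\to\cdots
\end{multline}
Choose a source with regular images from $p_1=p$ to an event $p_2\neq q$ in the slice of $q$. Then $\cH_*(S_{p_2},S_q)$ and $\alk(S_{p_2},S_q)$ vanish. So $\dim\cH_j(S_p,S_q)=e_j$, and the sum of these numbers is finite by~\eqref{eq:morse}. Setting $T=-1$ in~\eqref{eq:morse} and comparing with~\eqref{eq:CR} gives (2).

In (3) we may assume that there are finitely many images. Let $r_j$ be the rank of the first map displayed in~\eqref{eq:les}. By~\eqref{eq:morse}, Lemma~\ref{l:local} and exactness,
$$
n(\gamma,q)\ge\sum_je_j=\sum_j\bigl(\beta_j(p_1,q)+\beta_j(p_2,q)-2r_j\bigr).
$$
Since $r_j\le\min\{\beta_j(p_1,q),\beta_j(p_2,q)\}$, this gives the first inequality. The second follows from (2).
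\end{proof}

\begin{rem}
Unlike Theorem~\ref{t:three}, this theorem needs some assumption on $M$. In the Einstein cylinder $S^m\times\R$ there are causally related events whose skies are Legendrian unlinked~\cite{CR}. For oriented $M$ of dimension three, the excluded Cauchy surfaces are exactly those for which $\alk$ is not $\Z$-valued.
\end{rem}

\subsection{Examples of cancelling and degenerate images}\label{s:examples}
The following construction produces a lens with prescribed arrival times.

\begin{lem}\label{l:lens}
Let $M$ be a connected manifold of dimension $m\ge2$. Let $f$ be a function on $S^{m-1}$ that is sufficiently $C^\infty$-small and positive somewhere. Then there are a complete Riemannian metric $\bar g$ on $M$, points $x,y\in M$ and $\eps_0>0$ with the following property. The geodesics from $x$ to $y$ of length at most $\pi+\eps_0$ correspond bijectively to the critical points $\theta$ of $f$ with $f(\theta)\le\eps_0$. The geodesic corresponding to $\theta$ has length $\pi+f(\theta)$, and has the same index and nullity as $\theta$.
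\end{lem}

\begin{proof}
First let $M=S^m$, with round metric $g_0$, poles $x,y$ and polar coordinates $(r,\theta)$ centred at $x$. Put $r'=\pi-r+\chi(r)f(\theta)$, where $\chi=1$ on a band around the equator and $\chi=0$ near the poles. On the band, both $dr$ and $dr'$ have length one for the cometric
$$
g_0^*+\tfrac12(\partial_r\otimes\nabla f+\nabla f\otimes\partial_r).
$$
On the side of $x$ use $g_0^*$, for which $|dr|=1$. On the side of $y$ use $g_0^*/|dr'|_0^2$, for which $|dr'|=1$. These conditions are affine in the cometric. So a partition of unity gives a metric close to $g_0$ with $|dr|=1$ on a fixed neighbourhood of $\{r\le\pi/2\}$ and $|dr'|=1$ on a fixed neighbourhood of $\{r\ge\pi/2\}$, away from the poles.

Since the metric is close to $g_0$, a geodesic from $x$ to $y$ of length at most $5\pi/4$ crosses the equator once. It is a gradient line of $r$ before the crossing and of $-r'$ after it. Two such lines fit together smoothly at the point $\theta$ of the equator exactly when $df(\theta)=0$. The total length is then $\pi+f(\theta)$. Neither half has conjugate points. Hence, by reduction to broken geodesics~\cite[\S16]{Mi}, the index and nullity are those of the restriction of $r+r'$ to the equator, which is $\pi+f$.

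For general $M$, take a point of the equator where $f>0$. For a small ball $D$ around it and a small $\eps_0$, we have $\min_Dr+\min_Dr'>\pi+\eps_0$. So every path from $x$ to $y$ that meets $D$ is longer than $\pi+\eps_0$. Replace $D$ by the complement of a ball in $M$, and extend the metric to a complete one. This does not affect the paths of length at most $\pi+\eps_0$.
\end{proof}

The spacetime $(M\times\R,\bar g-dt^2)$ is globally hyperbolic. Put $q=(y,0)$, $\gamma(s)=(x,s-\pi)$ and $p=\gamma(0)$. For $|s|\le\eps_0$, the images emitted at $\gamma(s)$ correspond to the critical points of $f$ with value $-s$, with the same indices and nullities. In both examples, $0$ is an isolated critical value of $f$, and the source is $\gamma|_{[-\eps,\eps]}$ for small $\eps$.

\begin{exm}
Let $M$ be arbitrary. Let the critical points of $f$ on the level $0$ be $l$ nondegenerate minima and $l$ nondegenerate points of index one. Then $N=0$ by~\eqref{eq:CR} whenever $\alk$ is $\Z$-valued, so the affine linking number detects no image. The link homology has $b_0=b_1=l$, and gives the true number $2l$.
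\end{exm}

\begin{exm}
Let $M=\R^3$ and $l\ge2$. Let $f$ have a single critical point on the level $0$, and let $f=\operatorname{Re}(u_1+iu_2)^{l+1}$ in coordinates near it. Then exactly one ray joins $p$ to $q$.

Fix a small $\eps$. An arbitrarily small local perturbation of $f$ splits this critical point into $l$ nondegenerate saddles. The metric of Lemma~\ref{l:lens} changes continuously with $f$, so the link $(S_{\gamma(-\eps)},S_{\gamma(\eps)},S_q)$ changes by a Legendrian isotopy. Hence $|N|=l$ for all small $\eps$, although $q$ sees $p$ in only one direction. Thus the bound $n\ge|N|$ of~\cite{CM} fails in dimension $3+1$ if conjugate events are allowed.

Here $b_1=l$ and all other $b_j$ vanish. So the inequality of Theorem~\ref{t:three}(4) is an equality, and the assumption on the nullity in Theorem~\ref{t:three}(3) cannot be dropped.
\end{exm}

\end{document}
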